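# Convexity of neural codes is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** No algorithm decides whether a neural code is open convex, or whether it is closed convex. This holds in every fixed dimension $d\ge3$ and when the dimension is unrestricted. More precisely, open convexity is $\Sigma^0_2$-complete, closed convexity is $\Sigma^1_1$-complete, and realizability by polytopes is $\Sigma^0_1$-complete. We also disprove the polytope convexity conjecture and show that finite closed embedding dimension can be exponential in the number of neurons.

## 1. Introduction

Given $U_1,\dots,U_n\subseteq\mathbb R^d$, the *pattern* of a point $x$ is $\{i:x\in U_i\}$. The *code* realized by the sets is the collection of all patterns. As in the source paper [J1], every code contains $\emptyset$, and $U_\sigma=\bigcap_{i\in\sigma}U_i$.

A code is *open convex* or *closed convex* if it has a realization by convex sets of that kind. A realization is *polytopal* if it consists of interiors of polytopes (open case) or of polytopes (closed case). Every realization can be made bounded by intersecting with a large box, and yields a realization in each higher dimension.

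Jeffs [J1] states the two main questions of the subject: which codes are convex, and in what dimension?

### Previous results

- Intersection complete codes are both open and closed convex (Cruz, Giusti, Itskov and Kronholm [CGIK]).
- Realizability by good covers is undecidable (Chen, Frick and Shiu [CFS]). These authors asked whether convexity is decidable.
- Recognizing convex codes is $\exists\mathbb R$-hard (Kunin, Lienkaemper and Rosen [KLR]). Their link between codes and oriented matroids led to the *polytope convexity conjecture*, that every open convex code is polytopal.
- In the plane, open and closed convex codes are polytopal, and realizability is decidable (Bukh and Jeffs [BJ]).
- Finite open embedding dimension can be exponential in $n$ [J1]. Question 10.2 of [J1] asks whether finite closed embedding dimension can be superlinear, or even superpolynomial.

To my knowledge, decidability and the polytope conjecture were open for each $d\ge3$ and for unrestricted dimension, and Question 10.2 was open. This account is from memory, as I could not search the literature.

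### New results

The class $\Sigma^0_1$ consists of the recursively enumerable sets. Sets in $\Sigma^0_2$ are defined by $\exists a\,\forall b$ followed by a decidable condition. Sets in $\Sigma^1_1$ are defined by the existence of an infinite integer sequence with an arithmetical property.

Hardness refers to *disjunctive reductions*: from an instance one computes a finite list of codes, and the instance is positive exactly when some listed code has the property. All classes $\Sigma^0_k,\Pi^0_k,\Sigma^1_1,\Pi^1_1$ are closed under these reductions.

**Theorem 1.** *Consider realizations in a fixed dimension $d\ge3$, or in unrestricted dimension.*

*(a) The set of open convex codes is $\Sigma^0_2$-complete.*

*(b) The set of closed convex codes is $\Sigma^0_2$-hard. It is $\Sigma^1_1$-complete if $d\ge4$ or the dimension is unrestricted.*

*(c) The sets of open polytopal codes and of closed polytopal codes are $\Sigma^0_1$-complete.*

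*In particular, all these sets are undecidable.*

By [BJ], the threshold $d=3$ for undecidability is sharp. The theorem also has the following consequences.

- Neither embedding dimension is computable.
- Neither convexity nor nonconvexity has a complete system of finite, algorithmically checkable certificates. Thus no effective list of obstructions characterizes convex codes.
- No formula of first-order arithmetic characterizes closed convex codes.
- No computable function of $n$ bounds the number of facets needed for polytopal codes in $\mathbb R^3$. Otherwise Tarski's decision procedure would contradict (c).

**Theorem 2.** *Some code is open convex in $\mathbb R^3$ but has no realization by open convex semialgebraic sets in any dimension. The same holds with "closed" in place of "open". In particular, the polytope convexity conjecture is false.*

**Theorem 3.** *For every $n\ge4$, some code on $n$ neurons has closed embedding dimension exactly $\binom{n-2}{\lfloor (n-2)/2\rfloor}$.*

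The main proof has three steps. A code can force exact projective coordinates on a slice of any realization (§§2–3). Cones can then copy convex sets by prescribed projective maps (§4). Finally, a convex set can store an arbitrary set of integers along a parabola (§§5–6).

Several ideas have precedents. Lemma 4 develops the concurrent-lines example of [CGIK]. Lemma 6 is a variant of von Staudt's constructions. Monniaux [Mo] used a parabola to put a computation in convex position, in work on polyhedral program invariants.

### Conventions

Each construction has an *open case* and a *closed case*, in which all unknown sets are convex and respectively open or closed. A set is *polyhedral* if it is a finite intersection of halfspaces of the relevant kind.

Identify affine $d$-space with
$$\mathbb A^d=\{x\in\mathbb R^{d+1}:\ell(x)=1\},\qquad \ell=x_0+\dots+x_d.$$
A vector with $\ell(x)>0$ represents the point $x/\ell(x)$. For a vector $x$, "$x\in K$" means that $\ell(x)>0$ and this point lies in $K$. Affine functions on $\mathbb A^d$ are linear forms on $\mathbb R^{d+1}$.

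We will use maps from a simplex to $\mathbb R^N$ of the form
$$\phi\Big(\sum x_iv_i\Big)=\frac{\sum w_ix_iy_i}{\sum w_ix_i},\qquad w_i>0,\tag{1}$$
where the $v_i$ represent the vertices. Such a map is continuous and sends segments onto segments. Hence preimages of convex sets are convex. Preimages of semialgebraic sets are semialgebraic.

## 2. Rigidity lemmas

The *pencil* of two independent forms $u,v$ is
$$(h_0,\dots,h_7)=(u,\ u+v,\ v,\ v-u,\ -u,\ -u-v,\ -v,\ u-v),$$
indexed by $\mathbb Z/8$. Call a subset of $\mathbb Z/8$ *admissible* if it is empty or consists of three or four consecutive residues. The halfspaces $\{h_i>0\}$ have only admissible patterns.

For sets $W_i$ indexed by $\mathbb Z/8$, write $S_i=W_i\cap W_{i+3}$.

**Lemma 4.** *Let the $W_i\subseteq\mathbb R^N$ be open and convex. Let $Q$ be a compact convex set that meets $S_0,S_3,S_6$ and on which all patterns are admissible. Then the eight sets $\overline{W_i\cap Q}$ have a common point.*

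*Proof.* Replace each $W_i$ by $W_i\cap Q$. By admissibility, points of $S_i$ have pattern $\{i,\dots,i+3\}$, and
$$W_{i+1}\cup W_{i+2}\subseteq W_i\cup W_{i+3}.$$

Let $s,t\ge1$ with $s+t\le3$, and let $p\in S_{i-s}$ and $q\in S_{i+t}$. The segment $[p,q]$ lies in $W_{i+t}\subseteq W_i\cup W_{i+3}$, with $p\in W_i$ and $q\in W_{i+3}$. By connectedness it meets $S_i$. It follows that all the $S_i$ are nonempty. By compactness, every segment from $\overline{S_{i-s}}$ to $\overline{S_{i+t}}$ meets $\overline{S_i}$.

Let $x_j$ be the unique point of least Euclidean norm in $\overline{S_j}$, and let $x=x_i$ have the largest norm among these eight points. The segment $[x_{i-s},x_{i+t}]$ meets $\overline{S_i}$ at a point of norm at least $|x|$. By strict convexity of the squared norm, that point is an endpoint and equals $x$.

Applying this with $(s,t)=(1,1),(1,2),(2,1)$ gives $x=x_j=x_{j+1}=x_{j+2}$ for some $j$. So $x$ lies in the closures of $W_j,\dots,W_{j+5}$.

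The set $S_{j+5}=W_{j+5}\cap W_j$ is nonempty and relatively open in $Q$, so it has interior in the affine hull of $Q$. Consequently $\overline{W_{j+5}}\cap\overline{W_j}=\overline{S_{j+5}}$. Thus $x$ also lies in the closures of $W_{j+6}$ and $W_{j+7}$. ∎

**Lemma 5.** *Let the $W_i\subseteq\mathbb R^N$ be open and convex, with all patterns admissible and all $S_i$ nonempty. Let $f_i$ be affine functions with $f_{i+4}=-f_i$ and $f_i>0$ on $W_i$. Then $f_1=\alpha f_0+\beta f_2$ with $\alpha,\beta>0$.*

*Proof.* By Lemma 4, the convex hull of any $(p_0,p_1,p_2)\in S_0\times S_3\times S_6$ contains a common zero of the $f_i$. The polynomial $\det(f_i(p_j))_{0\le i,j\le2}$ therefore vanishes on a nonempty open set, hence identically. So $f_0,f_1,f_2$ are linearly dependent.

Their signs on $S_0,S_1,S_2$ are $(+,+,+)$, $(-,+,+)$, $(-,-,+)$. The first two triples show that $f_0,f_2$ are independent, so $f_1=\alpha f_0+\beta f_2$. The last two give $\alpha\beta>0$, and the first then gives $\alpha,\beta>0$. ∎

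A *crossing* produces a vector $w$ from vectors $p,q,r,s$ when
$$w=p+q=r+s$$
and $\operatorname{span}(p,q)$, $\operatorname{span}(r,s)$ are distinct two-dimensional spaces.

**Lemma 6.** *Let $d\ge2$ and let $b_0,\dots,b_d$ be a basis of a rational vector space. Define another basis by $c_0=\sum_{i=0}^d b_i$ and $c_i=c_0-b_i$ for $i\ge1$. Every combination of $c_0,\dots,c_d$ with positive rational coefficients can be obtained from the seeds*
$$b_0,\dots,b_d,\quad b_0+b_1,\dots,b_0+b_d$$
*by finitely many crossings and positive rational rescalings.*

*Proof.* Suppose $u,v_1,\dots,v_d$ are independent and $u$, all $v_i$, and all $u+v_i$ are obtainable. Then so is every $w=u+\sum_{i\in I}v_i$. This follows by induction on $|I|$ from the crossing $w=(w-v_i)+v_i=(w-v_j)+v_j$. In particular, every $b_0+\sum_{i\in I}b_i$ with $I\subseteq\{1,\dots,d\}$ is obtainable.

Fix $i\ge1$ and choose $j\notin\{0,i\}$. The vectors $p=c_0$, $q=c_i$, $e=b_j$ are independent, and $p,q,e,p-e,q-e$ are obtainable. If $mp+nq$ is obtainable, with $m\ge0$ and $n\ge1$, the two crossings
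$$w=(mp+nq)+n(p-e)=(m+n)p+n(q-e),\qquad w+ne=(m+n)p+nq$$
produce $(m+n)p+nq$. The same holds with $p$ and $q$ exchanged. By the Euclidean algorithm, $c_0+tc_i$ is obtainable for every positive rational $t$.

Now apply the first paragraph with $u=c_0$ and $v_i=t_ic_i$, and rescale. ∎

## 3. Codes can force coordinates

An *anchored system* in $\mathbb A^d$ has unknown convex sets $K_1,\dots,K_n$ and finitely many constraints $(P,\Phi)$. The *anchor* $P$ is a nonempty rational polytope of any dimension, and $\Phi$ is a Boolean formula in the statements "$x\in K_i$". A solution must satisfy $\Phi$ at every $x\in P$.

A finite list of codes *represents a system in dimension $d$* if:

- **(R1)** Whenever the system has a solution, some listed code has a realization in $\mathbb R^d$. The realization can be taken polytopal if the solution is polyhedral.
- **(R2)** Whenever some listed code has a realization in any dimension, the system has a solution. The solution can be taken semialgebraic if the realization is.

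**Proposition 7.** *In both the open and closed cases, given an anchored system in $\mathbb A^d$ with $d\ge2$, one can compute a list representing it in dimension $d$.*

In each case we add neurons for a finite family $\mathcal F$ of known sets, called the *frame*. All choices defining the frame are rational and effective, so its code is computable. We use repeatedly that families with the same code satisfy the same inclusions between Boolean combinations.

### Proof in the closed case

Choose a rational simplex $\Delta$ with vertices $b_0,\dots,b_d\in\mathbb A^d$ so that all anchors lie in the interior of the simplex represented by $c_0,\dots,c_d$. This is achieved by dilating any rational simplex about a rational interior point of its $c$-simplex.

By Lemma 6, fix a construction of all vertices of all anchors. Every vector in it represents a point of $\Delta$, and each crossing gives $[p,q]\cap[r,s]=\{w\}$. Let $m_i$ be the midpoint of $[b_0,b_i]$. The frame consists of:

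- the anchors;
- the singletons of all points in the construction, including the seeds;
- the two segments of each crossing;
- the segments $[b_0,b_i]$, $[b_0,m_i]$, $[m_i,b_i]$ for $i\ge1$.

List all codes on $\mathcal F\sqcup[n]$ whose restriction to $\mathcal F$ is the code of the frame and in which, for each constraint $(P,\Phi)$, every codeword containing the neuron $P$ satisfies $\Phi$. Intersecting a solution with $\Delta$ and adding the frame proves (R1).

For (R2), let closed convex sets $V_F,V_i\subseteq\mathbb R^N$ realize a listed code. Choose $y_i\in V_{\{b_i\}}$. For $i\ge1$, the segment $[y_0,y_i]$ lies in $V_{[b_0,m_i]}\cup V_{[m_i,b_i]}$ and meets both sets. It therefore meets their intersection $V_{\{m_i\}}$, which contains neither endpoint.

We can thus choose the weights in (1), with $v_i=b_i$, so that $\phi:\Delta\to\mathbb R^N$ satisfies $\phi(p)\in V_{\{p\}}$ for every seed $p$. This property passes through crossings, since
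$$\phi(w)\in[\phi(p),\phi(q)]\cap[\phi(r),\phi(s)]\subseteq V_{[p,q]}\cap V_{[r,s]}=V_{\{w\}}.$$
By convexity, $\phi(P)\subseteq V_P$ for each anchor. Hence the sets $K_i=\phi^{-1}(V_i)$ solve the system.

### Proof in the open case

Here we apply Lemma 6 to linear forms.

**The frame.** Choose a rational simplex $\Delta$ containing the anchors in its interior. Choose rational $d$-simplices $\Delta_0,\dots,\Delta_d$ such that $\Delta\subseteq\operatorname{conv}(z_0,\dots,z_d)$ whenever $z_i\in\Delta_i$. Small simplices around the vertices of a larger simplex will do.

For each anchor $P$, choose a finite set $\mathcal H_P$ of nonzero rational forms such that the cone over $P$ is $\{x:h(x)\le0\text{ for all }h\in\mathcal H_P\}$. Let $\mathcal H_0$ consist of these forms, the barycentric coordinates of all the $\Delta_i$, and the negatives of all of them.

Choose a rational $d$-simplex on which no member of $\mathcal H_0$ vanishes, and let $c_0,\dots,c_d$ be its barycentric coordinates. For each $h\in\mathcal H_0$, one of $\pm h$ is a positive rational combination of the $c_i$. Let $b_0,\dots,b_d$ be the corresponding basis in Lemma 6, and fix a construction of these combinations. Call the pairs $(b_0,b_i)$, and the pairs $(p,q),(r,s)$ of all crossings, *used pairs*.

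We may assume that $\ell$ lies in the span of no used pair. Indeed, these spans are finitely many proper subspaces, so some nearby rational form $\ell'$ avoids them and is positive on all the $\Delta_i$. Radial projection to $\{\ell'=1\}$ preserves the cones and forms chosen above. It also transports solutions in both directions, once they are intersected with the interior of $\Delta$.

Let $\mathcal H$ be the union of the pencils of the used pairs, with forms identified up to positive scaling. Then $\mathcal H\supseteq\mathcal H_0$. Choose an open rational box $X\subseteq\mathbb A^d$ that contains all the $\Delta_i$ and meets every chamber of the arrangement $\mathcal H$. The frame consists of $X$ and the sets $X\cap\{h>0\}$, indexed by $h\in\mathcal H$.

List all codes on $\mathcal F\sqcup[n]$ whose restriction to $\mathcal F$ is the code of the frame and in which, for each constraint $(P,\Phi)$, every codeword containing $X$ and no member of $\mathcal H_P$ satisfies $\Phi$. Intersecting a solution with $\operatorname{int}\Delta$ and adding the frame proves (R1).

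**Recovering coordinates.** Let open convex sets $U_X,U_h,U_i\subseteq\mathbb R^N$ realize a listed code. The sets $U_h,U_{-h}$ are nonempty and disjoint. Choose separating affine functions $f_h=-f_{-h}$ with $f_h>0$ on $U_h$.

For a used pair $(u,v)$, the forms $u,v,\ell$ are independent, so all eight sectors of its pencil meet $X$. By Lemma 5,
$$f_{u+v}\text{ is a positive combination of }f_u\text{ and }f_v.\tag{2}$$

The functions $f_{b_0},\dots,f_{b_d}$ are independent. To see this, suppose $\sum\alpha_if_{b_i}=0$, and choose signs $\epsilon_i$ with $\epsilon_i\alpha_i\ge0$. The open orthant $\{\epsilon_ib_i>0\text{ for all }i\}$ or its negative meets $\mathbb A^d$, and hence meets $X$. So at some point of $\mathbb R^N$ all the $\epsilon_if_{b_i}$ have the same strict sign. This forces every $\alpha_i=0$.

By (2), there is therefore an injective linear map $\lambda$, from forms on $\mathbb R^{d+1}$ to affine functions on $\mathbb R^N$, such that $\lambda(h)$ is a positive multiple of $f_h$ for every seed $h$. This property passes through crossings: by (2), $f_w$ is a positive combination of $\lambda(p),\lambda(q)$ and also of $\lambda(r),\lambda(s)$, so by injectivity it is a positive multiple of $\lambda(w)$.

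Define the affine map $\pi:\mathbb R^N\to\mathbb R^{d+1}$ by $h(\pi(y))=\lambda(h)(y)$ for all forms $h$. We have shown that
$$y\in U_h\ \Longrightarrow\ h(\pi(y))>0\qquad(h\in\mathcal H_0).\tag{3}$$

**Taking a slice.** Choose $y_i\in U_X$ with the same frame pattern as an interior point of $\Delta_i$. By (3), $z_i=\pi(y_i)$ represents a point of $\Delta_i$. The $z_i$ thus form a basis whose nonnegative span contains $\Delta$. On $\Delta$, define
$$\phi\Big(\sum x_iz_i\Big)=\frac{\sum x_iy_i}{\sum x_i}.$$
Then $\phi(x)\in U_X$, and $\pi(\phi(x))$ is a positive multiple of $x$.

If $x$ lies in an anchor $P$, then (3) gives $\phi(x)\notin U_h$ for all $h\in\mathcal H_P$. Hence the sets $K_i=\operatorname{int}\Delta\cap\phi^{-1}(U_i)$ solve the system. This proves (R2). ∎

## 4. Codes can force projective symmetries

Let $T=\{x\in\mathbb A^k:x\ge0\}$, where $k\ge1$. A *projective system* in $\mathbb A^k$ is defined like an anchored system, with anchors contained in $T$, except that formulas may use statements
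$$gx\in K_i,$$
where $g$ is any invertible matrix with nonnegative rational entries.

In the open case, each unknown also has a specified rational *base point* $o_i\in T$. Solutions must satisfy $go_i\in K_i$ whenever the statement "$gx\in K_i$" occurs.

**Proposition 8.** *In both cases, given a projective system in $\mathbb A^k$, one can compute a list of codes representing it in dimension $k+1$.*

*Proof.* We construct an anchored system in $\mathbb A^{k+1}$ and apply Proposition 7. Call a condition *expressible* if it is implied by some anchored constraints with auxiliary unknowns, and any sets satisfying it extend to a solution of those constraints. The auxiliary sets below will be polyhedral whenever the given sets are.

**Step 1. In the open case, $(a,b]\subseteq C$ is expressible for distinct rational points $a,b$.**

Choose a rational triangle $Q$ with centroid $a$ and first vertex $b$. Choose rational affine functions $(u,v)$ with values $(1,2),(-3,-1),(2,-1)$ at its vertices, and let $(h_i)$ be their pencil. The only common zero of $u,v$ in $Q$ is $a$. Introduce unknowns $W_0,\dots,W_7$ and require that:

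- their patterns on $Q$ are admissible;
- the three vertices lie in $S_0,S_3,S_6$, respectively;
- $W_i$ misses $Q\cap\{h_i\le0\}$;
- $W_0\cap[a,b]\subseteq C$.

If $(a,b]\subseteq C$, the halfspaces $W_i=\{h_i>0\}$ satisfy these constraints. Conversely, in any solution the point given by Lemma 4 must be $a$. Since $W_0$ is open and convex, with $b\in W_0$ and $a\in\overline{W_0}$, we get $(a,b]\subseteq W_0$. Hence $(a,b]\subseteq C$.

**Step 2. Copying between simplices.**

A *screen* is an injective rational linear map $A:\mathbb R^{k+1}\to\mathbb R^{k+2}$ whose columns have $\ell>0$. For screens $A,B$, we express the condition
$$Ax\in K\ \Longrightarrow\ Bx\in L\qquad\text{for all }x\in T.\tag{4}$$
In the open case we express it together with the point constraint $Ao\in K$, for a given rational $o\in T$.

There are screens $A=A_0,A_1,\dots,A_m$, with $A_m$ a positive multiple of $B$, such that $A_j$ arises by adding to one column of $A_{j-1}$ a vector $a_j$ satisfying
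$$a_j\notin\operatorname{im}A_{j-1},\qquad \ell(a_j)>0.$$
To obtain them, take a generic screen $G$ and a large rational $\rho$. Replace the columns of $A$ one at a time by those of $\rho G$, and then replace these by those of $\rho^2B$. The first requirement asks that finitely many nonzero determinant polynomials in $G$ do not vanish. The second holds for large $\rho$.

Put $C_0=K$ and $C_{m+1}=L$, and introduce unknowns $C_1,\dots,C_m$. Require
$$C_j\cap A_j(T)\subseteq C_{j+1}\qquad(0\le j\le m).$$
For $1\le j\le m$, also require $a_j\in C_j$ in the closed case, and $(a_j,A_{j-1}o]\subseteq C_j$ in the open case, using Step 1.

For $x\in T$, the point $A_jx$ lies on $[A_{j-1}x,a_j)$. Since $a_j\in\overline{C_j}$, in both cases $A_{j-1}x\in C_j$ implies $A_jx\in C_j$. The constraints therefore imply (4).

Conversely, suppose the condition holds. Define a convex cone by
$$\kappa=\{x:Ax\in K\}\ \text{ (open case)},\qquad \kappa=\{0\}\cup\{x\ge0:Ax\in K\}\ \text{ (closed case)},$$
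and set
$$C_j=\mathbb A^{k+1}\cap(A_{j-1}\kappa+\mathbb Ra_j).$$
The map $(x,t)\mapsto A_{j-1}x+ta_j$ is a linear isomorphism, so $C_j$ is convex and of the required kind. For $x\in T$, each of $A_{j-1}x\in C_j$ and $A_jx\in C_j$ is equivalent to $x\in\kappa$. The requirement at $a_j$ holds because $0\in\kappa$ in the closed case and $o\in\kappa$ in the open case. So all constraints hold.

**Step 3. Eliminating the matrices.**

Embed $\mathbb A^k$ in $\mathbb A^{k+1}$ by the screen $Ax=(x,0)$. For each statement "$gx\in K_i$", introduce an unknown $K_i^g$. Since $Ag$ is a screen, two uses of Step 2, with $o=o_i$ in the open case, express
$$Ax\in K_i^g\iff Agx\in K_i\qquad(x\in T).$$
The original constraints now become anchored constraints on the $K_i^g$.

A solution of the new system restricts to a solution of the old one on $\mathbb A^k$. Conversely, given a solution of the old system, take cylinders over $K_i$ and over $\{x\in\mathbb A^k:gx\in K_i\}$, first intersecting the latter set with $T$ in the closed case. These operations preserve polyhedral and semialgebraic sets. ∎

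## 5. Computing on a parabola

From now on, constraints with a variable $x$ range over all of $T$ unless stated otherwise.

### Storing sets of integers

Take $k=2$. Write $(t,y)$ for the point represented by $(1,t,y)$, where $1+t+y>0$. This change of coordinates preserves convexity and openness. Put
$$p(t)=(1,t,t^2),\qquad \infty=(0,0,1),\qquad g_{a,b}=\begin{pmatrix}1&0&0\\ b&a&0\\ b^2&2ab&a^2\end{pmatrix}$$
for integers $a\ge1$ and $b\ge0$. Then $p(n)\to\infty$ in $T$. The map $g_{a,b}$ fixes $\infty$, sends $t$ to $at+b$, and multiplies $y-t^2$ by $a^2$.

Let $\varepsilon=1/200$, and let $f$ be the piecewise linear interpolation of the values $f(n)=n^2-\varepsilon$ for $n\in\mathbb Z$. In the open case define
$$D=\{y>f(t)\},\qquad H_n=\{y>2nt-n^2+\varepsilon\},\qquad E_n=D\setminus H_n.$$
In the closed case use $\ge$ in $D$ and $H_n$. We call $E_n$ the $n$th *cap*. It contains $p(n)$. Also, $g_{1,1}D=D$ and $g_{1,1}E_n=E_{n+1}$.

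On $E_n$ we have $t^2-\varepsilon\le y\le t^2-(t-n)^2+\varepsilon$, so
$$|t-n|\le\tfrac1{10},\qquad |y-t^2|\le\varepsilon.\tag{5}$$
The caps are therefore disjoint and locally finite in the $(t,y)$-plane. Moreover,
$$x\in E_n,\quad g_{a,b}x\in E_m,\quad a\le3\quad\Longrightarrow\quad m=an+b.\tag{6}$$

For $M\subseteq\mathbb N=\{0,1,\dots\}$, let
$$D(M)=D\cap\bigcap_{n\in\mathbb N\setminus M}H_n,$$
with the point $\infty$ added in the closed case. This is an open, respectively compact, convex subset of $\mathbb A^2$. For $n\in\mathbb N$, a point of $E_n$ lies in $D(M)$ exactly when $n\in M$. Also,
$$D(\mathbb N)\setminus D(\emptyset)=\bigcup_{n\ge0}E_n.$$

Unless stated otherwise, the base point is $o=(t,y)=(0,1)$. Every $g_{a,b}o=(b,a^2+b^2)$ lies in $D(\emptyset)$.

### Proof of Theorem 2

Consider the system with one unknown and the constraints
$$p(0)\in K,\qquad p(1)\notin K,\qquad x\in K\iff g_{1,2}x\in K.$$
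It is solved by $D(2\mathbb N)$. In every solution, $p(n)\in K$ exactly when $n$ is even. So $\{t\ge0:p(t)\in K\}$ has infinitely many components, and $K$ is not semialgebraic.

Apply Proposition 8. By (R1), some listed code is realizable in $\mathbb R^3$. By (R2), it has no semialgebraic realization in any dimension. ∎

### Counter machines

A deterministic two-counter machine has finitely many states. In each state it halts, increments a counter, or tests a counter and decrements it if positive. Such machines simulate Turing machines effectively [Mi, Ch. 14].

Encode counter values $(i,j)$ by $m=2^i3^j$, and start in the configuration $(q_0,1)$. Each instruction becomes finitely many *rules*
$$(q,an+b)\to(q',a'n+b')\qquad(n\in\mathbb N).$$
Explicitly, for $r\in\{2,3\}$, an increment is $(q,n)\to(q',rn)$. A test consists of $(q,rn)\to(q',n)$ and $(q,rn+s)\to(q'',rn+s)$ for $0<s<r$.

Let $M_q$ be the set of $m$ such that $(q,m)$ occurs in the run. We use two problems:

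- **Problem I.** For a specified state $q_*$, is $M_{q_*}$ finite?
- **Problem II.** Are all the $M_q$ finite?

Problem II is $\Sigma^0_1$-hard. Simulate a Turing machine that keeps a step count, so that configurations never repeat. Then all $M_q$ are finite exactly when it halts.

Problem I is $\Sigma^0_2$-hard. Let such a machine enumerate a given recursively enumerable set, visiting $q_*$ once for each new element. Finiteness of recursively enumerable sets is $\Sigma^0_2$-complete [S, Ch. IV].

We encode both problems with unknowns $O,I,G$ and one unknown $K_q$ for each state. Abbreviate $O\setminus I$ by $E$. Call $x$ *low* if $x\in G$ in the closed case, and if $x\notin G$ in the open case. The base point of $G$ is $\infty$. Both systems contain these constraints:

- **(A)** $p(0)\in E$, $p(1)\in K_{q_0}$, and $\infty$ is not low.
- **(B)** For each rule: if $x,\ g_{a,b}x,\ g_{a',b'}x\in E$ and $g_{a,b}x\in K_q$, then $g_{a',b'}x\in K_{q'}$.

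The low points form a closed set missing $\infty$. Hence **only finitely many $p(n)$ are low** in any solution.

*System I* adds:

- **(C)** If $x\in E$, then $g_{1,1}x\in E$.
- **(D)** If $x\in E\cap K_{q_*}$, then $x$ is low.

**Lemma 9.** *System I is solvable if and only if $M_{q_*}$ is finite.*

*Proof.* In a solution, all $p(n)$ lie in $E$. Induction along the run, using (B), gives $p(m)\in K_q$ for all $m\in M_q$. By (D), $M_{q_*}$ is finite.

Conversely, take $O=D(\mathbb N)$, $I=D(\emptyset)$ and $K_q=D(M_q)$. Let the low points be those with $x_2\le Yx_0$. Constraints (A) and (C) hold, and (B) follows from (6). If $M_{q_*}$ is finite, (D) holds for large $Y$. ∎

*System II* adds instead:

- **(C′)** If $x\in E$ is low, then $g_{1,1}x\in E$.
- **(D′)** For each $q$: if $x\in E\cap K_q$, then $g_{3,0}x$ is low.
- **(E′)** The point $p(1)$ is low. If $g_{1,1}x$ is low, then so is $x$.

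**Lemma 10.** *If all the $M_q$ are finite, System II has a polyhedral solution. Otherwise it has no solution.*

*Proof.* In a solution, $J=\{n:p(n)\text{ is low}\}$ is a finite initial segment of $\mathbb N$ containing $1$. By (A) and (C′), $p(n)\in E$ for all $n\in J$.

We claim that every configuration $(q,m)$ of the run has $m\in J$ and $p(m)\in K_q$. This holds initially. If it holds for $(q,m)$, then $3m\in J$ by (D′). The parameter $n$ of the next rule and the next value $m'$ are both at most $3m$, so both lie in $J$. Constraint (B) completes the induction. Thus all the $M_q$ are finite.

Conversely, let $m_0\ge1$ be the largest value in the run, and put $N=3m_0+2$. Intersect the sets $O,I,K_q$ of the previous proof with $\{y<(N+\frac12)^2\}$, using $\le$ in the closed case. They become bounded polygons, and by (5), $E=E_0\cup\dots\cup E_N$.

Let the low points be those with $x_2\le(N-\frac12)^2x_0$. Constraints (A) and (B) hold as before. The low points of $E$ form $E_0\cup\dots\cup E_{N-1}$, which gives (C′). Constraint (D′) follows from
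$$9\big((m_0+\tfrac1{10})^2+\varepsilon\big)<(N-\tfrac12)^2.$$
Constraint (E′) holds because $g_{1,1}$ fixes $x_0$ and does not decrease $x_2$ on nonnegative vectors. Finally, the required images of $o$ have $y\le13$, so they survive the truncation. ∎

Apply Proposition 8 to these systems. A positive instance gives a listed code realizable in $\mathbb R^3$. For a negative instance, no listed code is realizable in any dimension. Lemma 9 therefore proves the $\Sigma^0_2$-hardness in Theorem 1(a) and (b), and Lemma 10 proves the hardness in (c).

## 6. Closed convexity is $\Sigma^1_1$-hard

Harel [H] proved that the following problem is $\Sigma^1_1$-complete. Given a finite set of tiles, horizontal and vertical compatibility relations, and a tile $\tau_0$, is there a tiling of $\mathbb N^2$ in which $\tau_0$ occurs at infinitely many positions $(i,0)$?

We store position $(i,j)$ at the integer $2^i3^j$. An extra coordinate records a ratio that halves at each occurrence of $\tau_0$. Closedness will force that ratio to tend to zero.

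Work in the closed case in $\mathbb A^3$, with coordinate vectors $e_0,\dots,e_3$. Let $g_{a,b}$ act on the first three coordinates and fix the fourth. Put
$$g=g_{2,0},\qquad h=\operatorname{diag}(1,1,1,2),\qquad p(n,z)=(1,n,n^2,z).$$
The unknowns are $O,I,R,L$ and one $K_\tau$ for each tile. Again $E=O\setminus I$. The constraints are:

- **(T1)** For each unknown $J\ne L$: $x\in J\iff hx\in J$.
- **(T2)** $p(0,1)\in E$. If $x\in E$, then $g_{1,1}x\in E\cap\bigcup_\tau K_\tau$.
- **(T3)** If $x\in E\cap K_\tau$ and $gx\in E\cap K_{\tau'}$, then $(\tau,\tau')$ is horizontally compatible. The same holds with $g_{3,0}$ and vertical compatibility.
- **(T4)** $p(1,1)\in R$. If $x\in E\cap R$ and $gx\in E$, then $gx\in R$.
- **(T5)** $p(1,1)\in L$. If $x\in E\cap R\cap L$ and $gx\in E$, then $hgx\in L$ when $x\in K_{\tau_0}$, and $h^2gx\in L$ otherwise.
- **(T6)** $e_3\notin L$. For $x\in[e_2,e_3]$: if $x\in L$, then $hx\in L$.

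**Lemma 11.** *This system has a closed solution if and only if a recurring tiling exists.*

*Proof.* Take a solution. By (T1), membership of $p(n,2^j)$ in the unknowns other than $L$ does not depend on $j\in\mathbb N$. By (T2), all these points lie in $E$. For $n\ge1$, choose a tile $c(n)$ with $p(n,1)\in K_{c(n)}$, choosing $\tau_0$ whenever possible. By (T3), $(i,j)\mapsto c(2^i3^j)$ is a tiling.

Put
$$r_k=\#\{i<k:c(2^i)=\tau_0\},\qquad a_k=2^{-r_k}.$$
By (T4) and (T5), $p(2^k,4^ka_k)\in L$ for all $k$. If the tiling is not recurring, then $a_k$ is eventually a constant $a>0$. Since $L$ is closed, it contains the limit $(0,0,1,a)$. Iterating (T6) and taking another limit gives $e_3\in L$, a contradiction.

Conversely, take a recurring tiling. For $n\ge1$, let $c(n)$ be the tile at $(i,j)$, where $i$ and $j$ are the exponents of $2$ and $3$ in $n$. Define $a_k$ as above, so that $a_k\to0$.

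Regard $\mathbb A^2$ as the plane $x_3=0$. Let $O,I,R,K_\tau$ be the convex hulls of $e_3$ with, respectively,
$$D(\mathbb N),\qquad D(\emptyset),\qquad D(\{1,2,4,\dots\}),\qquad D(c^{-1}(\tau)).$$
Then $E$ consists of the points $(1,t,y,z)$ with $z\ge0$ and $(t,y)\in\bigcup_{n\ge0}E_n$. Constraints (T1)–(T4) hold by construction and (6). Define
$$Q_k=x_2-2^{k+1}x_1+4^kx_0,\qquad \mu_k=a_k(x_2+10Q_k),$$
$$L=\{x\in T:x_3\le\mu_k(x)\text{ for all }k\ge0\}.$$
This set is closed and convex. On $[e_2,e_3]$ we have $\mu_k=11a_kx_2\to0$. So $L$ meets this edge exactly in $e_2$, and (T6) holds.

For (T5), we first show that at points $(1,t,y,z)\in T$ with $(t,y)\in E_{2^k}$,
$$\mu_k\le\mu_j\quad\text{for all }j.\tag{7}$$
On this cap $Q_k\le\varepsilon$, so (5) gives
$$\mu_k\le a_k\big((2^k+\tfrac1{10})^2+11\varepsilon\big)\le2a_k4^k.$$
For $j\ne k$, put $m=2^{\max(j,k)}\ge2$. Then $a_j\ge a_k2^k/m$, and
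$$Q_j=(y-t^2)+(t-2^j)^2\ge\big(\tfrac m2-\tfrac1{10}\big)^2-\varepsilon\ge\tfrac{m^2}5.$$
Hence $\mu_j\ge2a_jm^2\ge2a_k4^k$, which proves (7).

Since $\mu_0(p(1,1))=1$, inequality (7) gives $p(1,1)\in L$. Now let $x=(1,t,y,z)$ satisfy the hypothesis of (T5). It lies over some $E_{2^k}$, and $gx$ lies over $E_{2^{k+1}}$ by (6). The point required to be in $L$ has last coordinate
$$4\frac{a_{k+1}}{a_k}z\ \le\ 4\frac{a_{k+1}}{a_k}\mu_k(x)=\mu_{k+1}(gx).$$
By (7), it is in $L$. ∎

By Proposition 8, closed convexity is $\Sigma^1_1$-hard in each dimension $d\ge4$ and in unrestricted dimension.

## 7. Matching upper bounds

### Polytopal codes

For a fixed dimension and number of halfspaces, realizability is a first-order statement over the reals. It is decidable by Tarski's theorem [T]. Searching over these parameters shows that the polytopal codes form a $\Sigma^0_1$ set.

### Closed convex codes

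Discard neurons that occur in no codeword. A compact realization is described by countable data: for each $i$, a bounded sequence whose closed convex hull is $V_i$, and one witness point for each codeword. The conditions on the witnesses are arithmetical in these data.

By compactness, a nonempty pattern $\sigma$ is absent exactly when the following holds. For every rational $\epsilon>0$ there is a rational $\delta>0$ such that every rational point within $\delta$ of each $V_i$ with $i\in\sigma$ is within $\epsilon$ of some $V_j$ with $j\notin\sigma$. This condition is also arithmetical. Thus closed convexity is in $\Sigma^1_1$.

### Open convex codes

The open problem is simpler because finite open convex covers always satisfy a uniform estimate. Write $\delta_U(x)=\operatorname{dist}(x,\mathbb R^d\setminus U)$. For bounded open convex $U$, this function is concave on $U$.

**Lemma 12.** *If $U,U_1,\dots,U_m$ are bounded open convex sets with $\emptyset\ne U\subseteq\bigcup_jU_j$, then $\max_j\delta_{U_j}\ge c\,\delta_U$ for some constant $c>0$.*

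*Proof.* Write $\delta_j=\delta_{U_j}$. For each nonempty $\rho\subseteq[m]$ with $U_\rho\ne\emptyset$, choose $w_\rho\in U_\rho$. Choose $r>0$ with $\delta_j(w_\rho)\ge r$ whenever $j\in\rho$. Let $R$ be the diameter of $\bigcup_jU_j$.

For $y\in U$ define
$$\gamma(y)=\int_0^1w_{\rho(y,s)}\,ds,\qquad \rho(y,s)=\Big\{j:\delta_j(y)>s\max_i\delta_i(y)\Big\}.$$
The map $\gamma$ is continuous because the ratios $\delta_j/\max_i\delta_i$ are. An index $j$ maximizing $\delta_j(y)$ belongs to $\rho(y,s)$ for every $s<1$. For this index, $y,\gamma(y)\in U_j$, and $\delta_j(\gamma(y))\ge r$ by concavity.

Given $x\in U$, put $\theta=\delta_U(x)/(2R)\le1$. The closed ball of radius $\theta R$ about $x$ lies in $U$, and $y\mapsto x-\theta(\gamma(y)-y)$ maps it into itself. Brouwer's theorem gives a point $y$ with $x=(1-\theta)y+\theta\gamma(y)$. For an index $j$ maximizing $\delta_j(y)$, concavity gives $\delta_j(x)\ge\theta r$. Take $c=r/(2R)$. ∎

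We claim that $\mathcal C$ is open convex in $\mathbb R^d$ if and only if there exist a rational $c>0$, concave 1-Lipschitz functions $u_i:[0,1]^d\to[-d,d]$, and points $x_\sigma\in[\frac14,\frac34]^d$ such that:

- **(α)** For $\sigma\in\mathcal C$, we have $u_i(x_\sigma)\ge c$ if $i\in\sigma$, and $u_i(x_\sigma)\le0$ otherwise.
- **(β)** For $\sigma\notin\mathcal C$, we have $c\min_{i\in\sigma}u_i\le\max\big(\{0\}\cup\{u_j:j\notin\sigma\}\big)$ everywhere.

Given such data, the sets $(0,1)^d\cap\{u_i>0\}$ realize $\mathcal C$. Conversely, scale a bounded realization into $(\frac14,\frac34)^d$. Let $u_i$ be the signed distance to $\partial U_i$, positive inside, with $u_i=0$ if $U_i$ is empty. These functions are concave and 1-Lipschitz. For small $c$, condition (α) holds at chosen witness points, and (β) follows from Lemma 12 applied to $U_\sigma\subseteq\bigcup_{j\notin\sigma}U_j$.

Fix $d$ and $c$. For $k\ge1$, let $(*_k)$ assert that there are points $x_\sigma\in[\frac14,\frac34]^d$ and values $u_i\in[-d,d]$, given at these points and on the grid $2^{-k}\mathbb Z^d\cap[0,1]^d$, such that:

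- the values are 1-Lipschitz and satisfy (α);
- on the grid, they satisfy (β) and midpoint concavity.

Each $(*_k)$ is decidable by Tarski's theorem. If the full data exist, every $(*_k)$ holds. If every $(*_k)$ holds, extend the finite data to 1-Lipschitz functions on the cube. By Arzelà–Ascoli, a subsequence of the functions and points converges, and the limit is concave and satisfies (α) and (β).

Open convexity therefore has the form $\exists(d,c)\,\forall k\,(*_k)$, so it is in $\Sigma^0_2$. All three upper bounds also hold with $d$ fixed. This completes the proof of Theorem 1. ∎

## 8. Exponential closed embedding dimension

We use Jeffs's sunflower theorem ([J2]; [J1, Theorem 5.2]). Suppose all pairwise intersections of $d+1$ open convex sets in $\mathbb R^d$ equal the same nonempty set. Then the convex hull of any choice of one point from each set meets that common intersection.

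*Proof of Theorem 3.* Put $r=n-2$. Let $\mathcal A$ be the family of $\lfloor r/2\rfloor$-subsets of $[r]$, and let $m=|\mathcal A|$. This use of an antichain follows [J1]. Let $\mathcal C$ be the code of the following $n$ closed convex subsets of $\mathbb R^{\mathcal A}$:
$$V_i=\{x\ge0:x_\sigma\le1\text{ whenever }i\notin\sigma\}\qquad(i\in[r]),$$
$$B=\Big\{\sum x_\sigma\ge1\Big\},\qquad W=\Big\{\sum x_\sigma\ge m+1\Big\}.$$
Its closed embedding dimension is at most $m$.

For $\sigma\in\mathcal A$, we have $V_\sigma=\{x\ge0:x_\tau\le1\text{ for all }\tau\ne\sigma\}$. Put $Z=V_{[r]}$, which is the unit cube. For distinct $\sigma,\tau\in\mathcal A$,
$$V_\sigma\cap V_\tau=Z,\qquad V_\sigma\subseteq Z\cup B,\qquad Z\not\subseteq B,\qquad V_\sigma\cap W\ne\emptyset,\qquad Z\cap W=\emptyset.$$
These relations hold in every realization of $\mathcal C$.

In an arbitrary closed realization, choose $z\in Z\setminus B$ and $p_\sigma\in V_\sigma\cap W$. Restrict to the affine hull of these points, of dimension $d\ge1$. Since $B$ is closed, an initial piece of each segment $[z,p_\sigma]$ lies in $Z$. So $Z$ has nonempty interior, and the sets $\operatorname{int}V_\sigma$ intersect pairwise in $\operatorname{int}Z$.

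The convex hull of the $p_\sigma$ is a compact subset of $W$, so it has positive distance from $Z$. Move each $p_\sigma$ slightly into $\operatorname{int}V_\sigma$, keeping their convex hull disjoint from $Z$. The sunflower theorem forces $m\le d$. ∎

Every finite embedding dimension is at most $2^n-1$, since one can restrict a realization to the affine hull of one witness per codeword. Theorem 3 is therefore optimal up to a factor $O(\sqrt n)$, and it answers all three parts of [J1, Question 10.2] affirmatively.
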